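# Robin Green's functions for parabolic systems: a construction without approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Kim constructed the Green's function of a parabolic system with measurable, time-dependent coefficients and a possibly nonlocal Robin condition, assuming an interior Hölder estimate. We give a short proof of their theorem under the same hypotheses. Each time slice of the Green's function is defined as the Riesz representative of a point evaluation. A single duality argument gives its energy estimate away from the pole, and the theorem follows from that estimate. We also prove their global Gaussian bound, using the Cauchy–Schwarz inequality and absorption.

## 1. The theorems

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $H^1$-extension domain, and let $Q=\Omega\times\mathbb R$. For $X=(x,t)$ and $Y=(y,s)$ put
$$|X-Y|=\max(|x-y|,|t-s|^{1/2}),\qquad d_x=\operatorname{dist}(x,\partial\Omega).$$
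Let $Q_r(X)=B_r(x)\times(t-r^2,t+r^2)$, and let $Q_r^-(X)$ and $Q_r^+(X)$ be its parts before and after time $t$. Write $H=L^2(\Omega)^m$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and write $V=H^1(\Omega)^m$. The time derivative of $u$ is $u'$ and its spatial gradient is $Du$. Matrices carry the operator norm.

Consider
$$\mathcal Lu=u'-\operatorname{div}(ADu),\qquad \mathcal L^*v=-v'-\operatorname{div}(A^\top Dv),$$
where $A=A(x,t)$ is measurable and, for some $\lambda\in(0,1]$,
$$Ap\cdot p\ge\lambda|p|^2,\qquad |Ap\cdot q|\le\lambda^{-1}|p||q|\qquad(p,q\in\mathbb R^{mn}).$$

The boundary operators $\Theta(t)$ map $H^{1/2}(\partial\Omega)^m:=V/H_0^1(\Omega)^m$ to its dual, and are weakly measurable and essentially bounded in $t$. Thus $\langle\Theta(t)u,v\rangle$ is a bounded bilinear form on $V$ that vanishes when $u$ or $v$ lies in $H_0^1(\Omega)^m$. Set
$$a_t(u,v)=\int_\Omega A(\cdot,t)Du\cdot Dv\,dx+\langle\Theta(t)u,v\rangle .$$

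The hypotheses are those of Choi and Kim [CK].

**(H1)** There are $\tilde\lambda\in(0,\lambda)$ and $\vartheta_0>0$ such that, for a.e. $t$ and all $u\in V$,
$$\vartheta_0\|u\|_V^2\le\tilde\lambda\|Du\|^2+\langle\Theta(t)u,u\rangle .$$
We use only the consequence $a_t(u,u)\ge\vartheta_0\|u\|_V^2$.

**(H2)** There are $\mu_0\in(0,1]$ and $A_0>0$ such that, for $X\in Q$ and $0<R<d_x$, every weak solution of $\mathcal Lu=0$ in $Q_R^-(X)$ satisfies
$$[u]_{\mu_0;Q^-_{R/2}(X)}\le A_0R^{-\mu_0}\Big(\frac1{|Q_R^-|}\int_{Q_R^-(X)}|u|^2\Big)^{1/2}.$$
Here $[\,\cdot\,]_{\mu_0}$ is the Hölder seminorm for the parabolic distance. The same holds for $\mathcal L^*$, with $Q^+$ in place of $Q^-$.

**(H3)** For a.e. $t$, $\langle\Theta(t)u,v\rangle\ge0$ whenever $u,v\in V$ and $u\cdot v\ge0$ a.e. Moreover, there are $A_1,R_1>0$ such that every weak solution of the homogeneous Robin problem in $\Omega\times(a,b)$ satisfies, for a.e. $x$,
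$$|u(x,b)|\le A_1R^{-(n+2)/2}\|u\|_{L^2(\Omega\times(b-R^2,b))},\qquad R=\min(\sqrt{b-a},R_1).$$
The time-reversed estimate holds for the adjoint problem.

The space $\mathcal V_2(O)$ consists of the functions with $Du\in L^2(O)$ whose time slices are essentially bounded in $L^2$. For an interval $I$, let $\mathcal V_2^{1,0}(\Omega\times I)=\mathcal V_2(\Omega\times I)\cap C(\bar I;H)$. A *weak solution of the Robin problem*
$$\mathcal Lu=f\ \text{ in }\Omega\times I,\qquad \partial u/\partial\nu+\Theta u=0\ \text{ on }\partial\Omega\times I$$
is a function $u\in\mathcal V_2(\Omega\times I)$ such that
$$\int_I\big[-(u,\phi')+a_t(u,\phi)\big]\,dt=\int_I(f,\phi)\,dt\qquad\text{for all }\phi\in C_c^\infty(\bar\Omega\times I)^m.$$
For the *adjoint problem*, the integrand on the left is $(u,\phi')+a_t(\phi,u)$.

An $m\times m$ matrix function $G$ on $Q\times Q$ is a *Green's function* if it has the following three properties.

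**(a)** For every $Y\in Q$, both $G(\cdot,Y)$ and its weak spatial gradient are locally integrable in $Q$, and $G(\cdot,Y)\in\mathcal V_2(Q\setminus Q_r(Y))$ for all $r>0$.

**(b)** For every $Y\in Q$ and $\xi\in\mathbb R^m$, the function $g=G(\cdot,Y)\xi$ satisfies
$$\int_{\mathbb R}\big[-(g,\phi')+a_t(g,\phi)\big]\,dt=\xi\cdot\phi(Y)\qquad\text{for all }\phi\in C_c^\infty(\bar Q)^m.$$

**(c)** For $f\in C_c^\infty(\bar Q)^m$, the function $Y\mapsto\int_QG(X,Y)^\top f(X)\,dX$ is a weak solution of the adjoint problem in $Q$ with source $f$.

**Theorem A** ([CK, Theorem 3.1]). *Assume (H1) and (H2). There is a unique Green's function $G$, and it has the following properties.*

1. *$G$ is continuous on $\{X\ne Y\}$ and vanishes for $t<s$.*
2. *$G^*(X,Y)=G(Y,X)^\top$ is the Green's function of the adjoint problem.*
3. *For $f\in C_c^\infty(\bar Q)^m$, the function $\int_QG(X,Y)f(Y)\,dY$ is a weak solution in $\mathcal V_2^{1,0}(Q)$ of the Robin problem with source $f$.*
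4. *For $\psi\in H$, the function $\int_\Omega G(x,t,y,s)\psi(y)\,dy$ is the unique weak solution in $\mathcal V_2^{1,0}(\Omega\times(s,\infty))$ of the homogeneous Robin problem with value $\psi$ at time $s$.*
5. *If $0<|X-Y|<d_y/2$ and $2|X-X'|<|X-Y|$, then, with $C=C(n,A_0)$,*
$$|G(X,Y)|\le \frac{C}{|X-Y|^{n}},\qquad |G(X,Y)-G(X',Y)|\le \frac{C|X-X'|^{\mu_0}}{|X-Y|^{n+\mu_0}}.$$

As in [CK], uniqueness comes from (c) and is understood up to null sets. Continuity then determines $G$ everywhere off the diagonal.

**Theorem B** ([CK, Theorem 3.2]). *Assume (H1)–(H3). For $t>s$ and $x,y\in\Omega$,*
$$|G(x,t,y,s)|\le\frac{C(n,\lambda)A_1^2}{\min(\sqrt{t-s},R_1)^n}\exp\Big(-\frac{\lambda^3|x-y|^2}{8(t-s)}\Big).$$

With the normalization $R_1=\operatorname{diam}\Omega$ of [CK, Remark 2.5], this is the bound stated there.

## 2. Previous work and what is new

**Known proofs.** The only proof of Theorem A that I know is the original one. It follows Cho, Dong and Kim [CDK], who adapted the elliptic constructions of Grüter–Widman [GW] and Hofmann–Kim [HK2]. The same scheme appears in later work such as [KX]. Its steps are as follows, and [CK] refers to [CDK] for several of them.

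1. Replace the Dirac mass by an average, obtaining approximate kernels $G^\varepsilon$.
2. Prove an $L^\infty$ estimate for the inhomogeneous system, and dualize it to an $L^1$ bound on $G^\varepsilon$.
3. Upgrade this to a pointwise bound by a local $L^1$–$L^\infty$ estimate.
4. Deduce an energy bound from a Caccioppoli inequality.
5. Use the parabolic Sobolev inequality and weak-type estimates to obtain uniform $L^p$ bounds.
6. Extract a weak limit, then recover symmetry and the representation formulas by further limiting arguments.

A second line of work starts from the $L^2$ propagator: see Auscher–Egert [AE], Auscher–Baadi [AB] and Baadi [B]. Following Hofmann–Kim [HK1], it obtains almost-everywhere Gaussian kernel bounds from exponential weights and local boundedness estimates that are uniform over the space. Theorem A assumes only interior regularity and allows a nonlocal boundary form. It also asserts gradient integrability and equation (b) at every pole.

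**What is new.** The contribution is the proof. We define $G$ directly and obtain the energy bound first, by one duality argument (estimate (7) below). This replaces all six steps above.

- There are no approximate kernels, no compactness argument, and no Sobolev, Caccioppoli or weak-type inequalities.
- The proof of Theorem A uses no exponential weights, and applies (H2) only to homogeneous equations.
- Symmetry and the initial-value formula are immediate from the definition.
- The constant in Theorem A(5) depends only on $n$ and $A_0$.

Beyond basic functional analysis, we quote only the product rule (1). The short proof of well-posedness is included.

Our proof of Theorem B also settles a point in the arXiv version of [CK, §5.2]. There, for an $M$-Lipschitz function $\psi$, the factor $e^{2\psi(x)-2\psi(y)}$ is bounded by $e^{2MR}$ inside an integral over all of $\Omega$. That bound is guaranteed only for $|x-y|\le R$, so the step needs a spatially localized form of (H3). Section 5 uses (H3) as stated.

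The examples satisfying (H3) and the elliptic application [CK, Theorems 3.3 and 4.1] are separate results and are not reproved here.

**Borrowed ideas.** Well-posedness is due to Lions [L]. Defining a heat kernel through Riesz representatives is classical; see [G2, Chapter 7]. Estimating Green's functions by duality goes back to [LSW]; see [CGO] for elliptic gradient estimates of this kind. The weights in Section 5 are those of Davies [D]. The principle that on-diagonal bounds and weighted $L^2$ estimates imply Gaussian bounds is known from Grigor'yan [G1] and Coulhon–Sikora [CS]. Our absorption step is in the spirit of Coulhon's extrapolation argument [C].

## 3. Preliminaries

The hypotheses are invariant under reversing time and transposing $a_t$. Every statement below therefore has an adjoint version with the same proof.

Identify $V\subset H\subset V'$, and define $\mathcal A(t),\mathcal A^*(t):V\to V'$ by
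$$\langle\mathcal Au,v\rangle=a_t(u,v)=\langle\mathcal A^*v,u\rangle.$$
Let $W(I)=\{u\in L^2(I;V):u'\in L^2(I;V')\}$. We use the standard fact [S, Proposition III.1.2] that $W(I)\subset C(\bar I;H)$ and that, for $u,v\in W(I)$, the function $(u,v)$ is locally absolutely continuous with
$$(u,v)'=\langle u',v\rangle+\langle v',u\rangle. \tag{1}$$

Since $\Omega$ is an extension domain, $C^\infty(\bar\Omega)^m$ is dense in $V$. So a weak solution of the Robin problem with $f\in L^2$ satisfies $u'+\mathcal Au=f$ and belongs to $W$ on bounded intervals. Conversely, by (1), a solution of this equation in $W(I)$ is a weak solution in $\mathcal V_2^{1,0}(\Omega\times I)$.

**Lemma 1** (Lions). *For $f\in H$ and $F\in L^2(s,\infty;V')$, there is a unique $u\in W(s,\infty)$ with $u'+\mathcal Au=F$ and $u(s)=f$. On any interval, a solution in $W$ satisfies*
$$(\|u\|^2)'+\vartheta_0\|u\|_V^2\le\vartheta_0^{-1}\|F\|_{V'}^2. \tag{2}$$

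*Proof.* Inequality (2) follows from (1), coercivity and Young's inequality. It gives uniqueness.

For $\phi\in C_c^1([s,\infty);V)$ put $\mathcal B\phi=-\phi'+\mathcal A^*\phi$. Then
$$\int_s^\infty\langle\mathcal B\phi,\phi\rangle\,dt\ge\tfrac12\|\phi(s)\|^2+\vartheta_0\|\phi\|_{L^2(V)}^2,$$
so $\|\phi(s)\|+\|\phi\|_{L^2(V)}\le C\|\mathcal B\phi\|_{L^2(V')}$. Hence
$$\mathcal B\phi\mapsto(f,\phi(s))+\int_s^\infty\langle F,\phi\rangle\,dt$$
is a well-defined bounded functional on a subspace of $L^2(s,\infty;V')$. It is represented by some $u\in L^2(s,\infty;V)$. Taking $\phi(s)=0$ gives $u'+\mathcal Au=F$, so $u\in W(s,\infty)$. Then (1) gives $u(s)=f$. ∎

When $F=0$, write $u(t)=U(t,s)f$. By uniqueness and (2),
$$U(t,s)=U(t,\tau)U(\tau,s),\qquad\|U(t,s)\|\le1\qquad(s\le\tau\le t).$$

The *backward solution with data $(f,F)$ at time $T$* is the function $v\in W(-\infty,T)$ with $-v'+\mathcal A^*v=F$ and $v(T)=f$. If $u\in W(\tau,T)$ and $u'+\mathcal Au=0$, then (1) gives
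$$(u(\tau),v(\tau))=(u(T),f)+\int_\tau^T\langle F,u\rangle\,dt. \tag{3}$$
In particular, $v(\tau)=U(T,\tau)^*f$ when $F=0$.

A *local solution* in an open set $O\subset Q$ is a distributional solution that belongs to $\mathcal V_2(O')$ for every open $O'\Subset O$. We use (H2) only through the next lemma.

**Lemma 2.** *Local solutions of $\mathcal Lu=0$ or $\mathcal L^*u=0$ have continuous representatives. Let $u$ be such a solution in $Q_r(X)$, where $0<r\le d_x$, and suppose $\|u(\tau)\|_{L^2(B_r(x))}\le N$ for $|\tau-t|<r^2$. Then, with $C_0=C_0(n,A_0)$,*
$$|u(X)|\le C_0r^{-n/2}N,\qquad |u(X')-u(X)|\le C_0\Big(\frac{|X'-X|}{r}\Big)^{\mu_0}r^{-n/2}N$$
*for all $X'\in Q_{r/4}(X)$.*

*Proof.* For $\mathcal L$, apply (H2) in $Q_R^-(x,t+R^2/8)$ with $R=3r/4$. This cylinder is compactly contained in $Q_r(X)$, and $Q_{R/2}^-(x,t+R^2/8)$ contains $Q_{r/4}(X)$. This gives continuity and the second estimate. For the first, bound $|u(X)|$ by the mean of $|u|+|u-u(X)|$ over $Q_{r/4}(X)$. For $\mathcal L^*$, reverse time. ∎

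Point values always refer to continuous representatives. If a local solution is also continuous in time with values in $H$, its continuous representative represents $u(t)$ at every interior time. Indeed, both are continuous in time with values in $L^2_{\rm loc}$.

The last lemma lets us apply Lemma 2 across the final time.

**Lemma 3.** *Let $0<r\le d_y$ and $c\in\mathbb R^m$. Let $v$ be the backward solution with data $(f,F)$ at time $T$, extended by $c$ for $t>T$. Suppose that $F$ annihilates $C_c^\infty(Q_r(Y))^m$, and that $f(x)=c$ whenever $(x,T)\in Q_r(Y)$. Then $v$ is a local solution of $\mathcal L^*v=0$ in $Q_r(Y)$.*

*Proof.* Clearly $v\in\mathcal V_2(Q_r(Y))$. For $\phi\in C_c^\infty(Q_r(Y))^m$, the terms involving $\Theta$ and $F$ vanish. Integrating separately over $t<T$ and $t>T$ gives
$$\int_Q(v\cdot\phi'+AD\phi\cdot Dv)=(f,\phi(T))-(c,\phi(T))=0.\qquad∎$$

## 4. Proof of Theorem A

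### Step 1. Definition and symmetry

Fix $Y=(y,s)\in Q$ and $\xi\in\mathbb R^m$. For $t>s$, apply Lemma 2 to $U(t,\cdot)^*f$ with $r=\min(d_y,\sqrt{t-s})$. It shows that $f\mapsto\xi\cdot(U(t,s)^*f)(y)$ is bounded on $H$. Define $g(t)=g_{Y,\xi}(t)\in H$ by
$$(g(t),f)=\xi\cdot(U(t,s)^*f)(y)\qquad(f\in H), \tag{4}$$
and put $g(t)=0$ for $t\le s$.

The composition law gives $g(t)=U(t,\tau)g(\tau)$ for $s<\tau\le t$. So for every $\tau>s$ we have $g\in W(\tau,\infty)$ and $g'+\mathcal Ag=0$ there. In particular, $g$ is continuous in $\Omega\times(s,\infty)$. It is linear in $\xi$, and we define
$$G(X,Y)\xi=g_{Y,\xi}(X).$$

The adjoint construction is $G^*(Y,X)\eta=g^*_{X,\eta}(Y)$, where
$$(g^*_{X,\eta}(s),f)=\eta\cdot(U(t,s)f)(x)\qquad(s<t), \tag{5}$$
and $g^*_{X,\eta}(s)=0$ for $s\ge t$.

For $s<\tau<t$, evaluate the inner product below once by (5) and once by (4):
$$\eta\cdot G(X,Y)\xi=\big(g_{Y,\xi}(\tau),g^*_{X,\eta}(\tau)\big)=\xi\cdot G^*(Y,X)\eta. \tag{6}$$
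Hence $G^*(Y,X)=G(X,Y)^\top$; for $t\le s$ both sides vanish. Formula (5) now reads
$$\int_\Omega G(x,t,y,s)f(y)\,dy=(U(t,s)f)(x),$$
which is assertion 4.

From now on, $|\xi|=1$.

### Step 2. The energy estimate

Let $0<r\le d_y$ and $E=Q\setminus Q_r(Y)$. We claim that, for every $T>s$,
$$\|(1_Eg)(T)\|^2+\vartheta_0\int_s^T\|(1_EDg)(t)\|^2\,dt\le C_0^2r^{-n}. \tag{7}$$

Fix $\tau\in(s,T)$, and let $N^2$ be the left side with the integral taken over $(\tau,T)$. It is finite because $g\in W(\tau,\infty)$. Let $v$ be the backward solution at time $T$ with data
$$f=(1_Eg)(T),\qquad\langle F(t),w\rangle=\vartheta_0\,1_{(\tau,T)}(t)\int_\Omega(1_EDg)(t)\cdot Dw\,dx,$$
and extend it by zero for $t>T$. By (2), $\sup_t\|v(t)\|\le N$.

Since $F=0$ before time $\tau$, formulas (4) and (3) give
$$\xi\cdot v(Y)=(g(\tau),v(\tau))=(g(T),f)+\int_\tau^T\langle F,g\rangle\,dt=N^2.$$
Both data vanish in $Q_r(Y)$, so Lemma 3 with $c=0$ and Lemma 2 give $|v(Y)|\le C_0r^{-n/2}N$. Therefore $N\le C_0r^{-n/2}$. Letting $\tau\downarrow s$ proves (7).

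### Step 3. Property (a)

Let $0<r\le d_y$. On the shell $Q_r(Y)\setminus Q_{r/2}(Y)$, estimate (7) gives $\int|g|^2\le Cr^{2-n}$ and $\int|Dg|^2\le Cr^{-n}$. The shell has measure at most $Cr^{n+2}$. Apply Cauchy–Schwarz and sum over the shells of radii $2^{-j}r$, $j\ge0$:
$$\int_{Q_r(Y)}|g|\le Cr^2,\qquad\int_{Q_r(Y)}|Dg|\le Cr. \tag{8}$$

By (7) and (8), $g$ and $Dg$ are integrable on $\Omega\times I$ for every bounded interval $I$. So far $Dg$ has been taken on each time slice. By Fubini's theorem it is also the weak spatial gradient in $Q$. Together with (7), this proves (a).

### Step 4. Property (b)

Let $\Lambda(\phi)$ denote the left side of (b). Its interior terms converge absolutely by Step 3. For the boundary term, choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $y$. Then $\langle\Theta g,\phi\rangle=\langle\Theta((1-\chi)g),\phi\rangle$, and $(1-\chi)g\in L^2_{\rm loc}(\mathbb R;V)$ by (7). So this term also converges absolutely.

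Applying (1) on $(T,\infty)$ and letting $T\downarrow s$ gives
$$\Lambda(\phi)=\lim_{T\downarrow s}\,(g(T),\phi(T)).$$

*Suppose first that $\phi$ equals a constant $c$ on some $Q_r(Y)$, with $r\le d_y$.* Let $v_T=U(T,\cdot)^*\phi(T)$, extended by $c$ after time $T$. By Lemma 3 it is a local solution in $Q_r(Y)$. Its slices are bounded in $L^2$ uniformly in $T$. For $T$ close to $s$, continuity gives $v_T(y,T)=c$. By (4) and Lemma 2,
$$|(g(T),\phi(T))-\xi\cdot c|\le|v_T(y,s)-v_T(y,T)|\le C_{r,\phi}(T-s)^{\mu_0/2}.$$
Hence $\Lambda(\phi)=\xi\cdot c$.

*For general $\phi$*, and small $r$, choose $\zeta_r\in C_c^\infty(Q_r(Y))$ with
$$0\le\zeta_r\le1,\qquad \zeta_r=1\text{ on }Q_{r/2}(Y),\qquad |D\zeta_r|^2+|\zeta_r'|\le Cr^{-2}.$$
Put $\phi_r=\zeta_r(\phi-\phi(Y))$. The first case gives $\Lambda(\phi-\phi_r)=\xi\cdot\phi(Y)$. The function $\phi_r$ contributes no boundary term, and $|D\phi_r|+r|\phi_r'|\le C_\phi$. So (8) gives $|\Lambda(\phi_r)|\le C_\phi r$. Letting $r\to0$ proves (b).

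### Step 5. Pointwise bounds and continuity

By (a) and (b), $g$ is a local solution in $Q\setminus\{Y\}$. Its continuous representative there vanishes for $t<s$, and hence for $t=s$. It therefore agrees with the function defined in Step 1.

For $X\ne Y$, put
$$\rho=|X-Y|,\qquad r_x=\min(\rho/2,d_x),\qquad r_y=\min(\rho/2,d_y).$$
The cylinders $Q_{r_x}(X)$ and $Q_{r_y}(Y)$ are disjoint. By (7), Lemma 2 applies in the first with $N=C_0r_y^{-n/2}$. Thus
$$|G(X,Y)|\le C_0^2(r_xr_y)^{-n/2}, \tag{9}$$
and, for $|X'-X|<r_x/4$,
$$|G(X',Y)-G(X,Y)|\le C_0^2\Big(\frac{|X'-X|}{r_x}\Big)^{\mu_0}(r_xr_y)^{-n/2}. \tag{10}$$

By (10), $G$ is continuous in $X$, locally uniformly on $\{X\ne Y\}$. The same estimate for $G^*$ gives continuity in $Y$. So $G$ is jointly continuous there, which proves assertion 1.

If $\rho<d_y/2$, then $d_x>\rho$ and $r_x=r_y=\rho/2$. Now (9) is the first bound in assertion 5, and (10) is the second when $|X'-X|<\rho/8$. If $\rho/8\le|X'-X|<\rho/2$, then $|X'-Y|>\rho/2$ and $d_{x'}>\rho/2$. In that case (9) bounds both $|G(X,Y)|$ and $|G(X',Y)|$ by $C\rho^{-n}$, which again gives the second bound. This proves assertion 5.

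### Step 6. Property (c) and uniqueness

Let $f\in C_c^\infty(\bar Q)^m$ vanish for $t\ge T$. Let $v\in W(\mathbb R)$ be the backward solution with data $(0,f)$ at time $T$, extended by zero. By Step 3 and (4),
$$w(Y):=\int_QG(X,Y)^\top f(X)\,dX=\int_s^\infty(U(t,s)^*f(t))(y)\,dt.$$
For $h\in H$, Fubini's theorem applies because $\int_s^\infty\|U(t,s)^*f(t)\|\,dt<\infty$. Together with (3), it gives
$$(w(s),h)=\int_s^\infty(f(t),U(t,s)h)\,dt=(v(s),h).$$
So $w=v$. This proves (c), with $w\in\mathcal V_2^{1,0}(Q)$.

Thus $G$ is a Green's function, and by the same proof $G^*$ is one for the adjoint problem. With (6), this gives assertions 2 and 3.

Finally, let $\tilde G$ be another Green's function. For a given $f$, let $z$ be the difference of the two solutions in (c). It is bounded in $H$ and solves the homogeneous adjoint problem on $\mathbb R$. By the adjoint version of (2),
$$\|z(s)\|^2\le e^{-\vartheta_0(t-s)}\|z(t)\|^2\to0\qquad(t\to\infty).$$
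So $z=0$. Let $f$ range over a countable family of test functions that separates $L^1_{\rm loc}(Q)^m$. Then, for a.e. $Y$, we have $\tilde G(\cdot,Y)=G(\cdot,Y)$ a.e. ∎

## 5. Proof of Theorem B

Keep $g=g_{Y,\xi}$ with $|\xi|=1$, and put $\gamma=\lambda^{-3}$.

### Step 1. Two consequences of (H3)

Apply the adjoint estimate in (H3) to $U(s+r^2,\cdot)^*f$. Since $\|U\|\le1$, formula (4) gives
$$\|g(s+r^2)\|\le A_1r^{-n/2}\qquad(0<r\le R_1). \tag{11}$$
This holds for every $y\in\Omega$, because the right side of (4) is continuous in $y$.

Next let $\psi=M|\cdot-y|$ with $M\ge0$, and let $u\in W$ solve $u'+\mathcal Au=0$. Multiplication by $e^{2\psi}$ is bounded on $V$ and, by duality, on $V'$. So $e^{2\psi}u\in W$. The sign condition in (H3) gives $\langle\Theta u,e^{2\psi}u\rangle\ge0$. By (1),
$$\begin{aligned}
\tfrac12(\|e^\psi u\|^2)'=-a_t(u,e^{2\psi}u)
&\le-\lambda\|e^\psi Du\|^2+2\lambda^{-1}M\|e^\psi Du\|\,\|e^\psi u\|\\
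&\le\gamma M^2\|e^\psi u\|^2 .
\end{aligned}$$
Hence
$$\|e^\psi U(t,\tau)e^{-\psi}\|=\|e^{-\psi}U(t,\tau)^*e^{\psi}\|\le e^{\gamma M^2(t-\tau)}. \tag{12}$$

### Step 2. A weighted bound by absorption

Put
$$w_r=e^{|\cdot-y|/r},\qquad P(r)=r^{n/2}\|w_r\,g(s+r^2)\|,\qquad S=\sup_{0<r\le R_1}P(r).$$
We claim that
$$S\le K:=2^ne^{2\gamma}A_1. \tag{13}$$

*First, $S$ is finite.* For $d_y\le r\le R_1$, estimate (11) gives $P(r)\le A_1e^{\operatorname{diam}\Omega/d_y}$. For $r<d_y$ and $f\in H$, let $v=U(s+r^2,\cdot)^*(w_rf)$. By (12),
$$\|v(\tau)\|_{L^2(B_r(y))}\le e\,\|w_r^{-1}v(\tau)\|\le e^{1+2\gamma}\|f\|\qquad(|\tau-s|<r^2).$$
By (4), $(w_r\,g(s+r^2),f)=\xi\cdot v(Y)$. Lemma 2 therefore gives $P(r)\le C_0e^{1+2\gamma}$.

*Now use $w_r^2=w_{r/2}$.* By (12), Cauchy–Schwarz and (11),
$$\begin{aligned}
P(r)^2&\le e^{2\gamma}r^n\|w_r\,g(s+r^2/4)\|^2\\
&\le e^{2\gamma}r^n\|g(s+r^2/4)\|\,\|w_{r/2}\,g(s+r^2/4)\|\le K\,P(r/2).
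\end{aligned}$$
So $S^2\le KS$. Since $S$ is finite, (13) follows.

### Step 3. Conclusion

Let $h=t-s$, $\tau=(s+t)/2$ and $\ell=\min(\sqrt{h/2},R_1)$. Given $M\ge0$, define $r$ by $1/r=1/\ell+M$. Then $r\le\ell$ and $M\le1/r$. Apply (13) at time $s+r^2$, and then (12) up to time $\tau$:
$$\|e^{M|\cdot-y|}g_{Y,\xi}(\tau)\|\le Kr^{-n/2}e^{\gamma M^2h/2}.$$
The same bound holds for $e^{M|\cdot-x|}g^*_{X,\eta}(\tau)$ when $|\eta|=1$.

Insert both bounds in (6), using $|x-y|\le|\cdot-x|+|\cdot-y|$. Since
$$r^{-n}\le\ell^{-n}(1+M\sqrt h)^n\le C(n)\,\ell^{-n}e^{\gamma M^2h},$$
we obtain
$$|G(X,Y)|\le K^2r^{-n}e^{\gamma M^2h-M|x-y|}\le C(n)K^2\ell^{-n}e^{2\gamma M^2h-M|x-y|}.$$
Choosing $M=|x-y|/(4\gamma h)$ proves Theorem B. ∎

## References

[AB] P. Auscher and K. Baadi, *Fundamental solutions for parabolic equations and systems: universal existence, uniqueness, representation*, arXiv:2412.18436.

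[AE] P. Auscher and M. Egert, *A universal variational framework for parabolic equations and systems*, arXiv:2211.17000.

[B] K. Baadi, *Degenerate parabolic equations in divergence form: fundamental solution and Gaussian bounds*, arXiv:2503.07569.

[C] T. Coulhon, *Dimension à l'infini d'un semi-groupe analytique*, Bull. Sci. Math. 114 (1990).

[CDK] S. Cho, H. Dong and S. Kim, *On the Green's matrices of strongly parabolic systems of second order*, Indiana Univ. Math. J. 57 (2008); arXiv:0705.1855.

[CGO] J. G. Conlon, A. Giunti and F. Otto, *Green's function for elliptic systems: existence and Delmotte–Deuschel bounds*, arXiv:1602.05625.

[CK] J. Choi and S. Kim, *Green's functions for elliptic and parabolic systems with Robin-type boundary conditions*, arXiv:1404.2418.

[CS] T. Coulhon and A. Sikora, *Gaussian heat kernel upper bounds via Phragmén–Lindelöf theorem*, arXiv:math/0609429.

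[D] E. B. Davies, *Explicit constants for Gaussian upper bounds on heat kernels*, Amer. J. Math. 109 (1987).

[G1] A. Grigor'yan, *Gaussian upper bounds for the heat kernel on arbitrary manifolds*, J. Differential Geom. 45 (1997), 33–52.

[G2] A. Grigor'yan, *Heat Kernel and Analysis on Manifolds*, AMS/International Press, 2009.

[GW] M. Grüter and K.-O. Widman, *The Green function for uniformly elliptic equations*, Manuscripta Math. 37 (1982).

[HK1] S. Hofmann and S. Kim, *Gaussian estimates for fundamental solutions to certain parabolic systems*, Publ. Mat. 48 (2004).

[HK2] S. Hofmann and S. Kim, *The Green function estimates for strongly elliptic systems of second order*, arXiv:0704.1352.

[KX] S. Kim and L. Xu, *Green's function for second order parabolic equations with singular lower order coefficients*, arXiv:2009.04133.

[L] J.-L. Lions, *Équations différentielles opérationnelles et problèmes aux limites*, Springer, 1961.

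[LSW] W. Littman, G. Stampacchia and H. F. Weinberger, *Regular points for elliptic equations with discontinuous coefficients*, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963).

[S] R. E. Showalter, *Monotone Operators in Banach Space and Nonlinear Partial Differential Equations*, AMS, 1997.
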